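\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Polylogarithmic Bound on the Free Distance of\\
Rate $(n-1)/n$ Systematic MDS Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(q,n)$ be the largest $\cD$ for which a systematic convolutional code of rate $(n-1)/n$ over $GF(q)$ has column distance profile $[2,3,\ldots,\cD]$. Barbero and Ytrehus proved that $\Delta(q,n)\le 2+(q-1)/(n-1)$. This paper shows that $\Delta(q,n)=O(\mu^3\log\min\{n,2\mu\})$, where $\mu=\log q/\log n$. A greedy choice of coefficients reaches $0.4\mu$, so $\Delta(q,n)$ is determined up to a polynomial. The proof does not use time invariance. It shows that a $\gamma\times\gamma$ lower triangular superregular matrix needs a field with more than $2^{\gamma^{1/3}/18}$ elements, which disproves a conjecture of Pudl\'ak. It also shows that codes of fixed rate with optimum column distances up to a fixed time $L$ need $q\ge n^{L+1-o(1)}$. For $\cD=5$ we prove that $q=\Omega(n^{4/3})$, and give an algebraic construction with $q=4n^2$.
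\end{abstract}

\section{Introduction}

On a packet erasure channel, the column distances of a convolutional code govern how soon a lost packet can be recovered. For a systematic code of rate $(n-1)/n$ the best possible column distance profile (CDP) is $[2,3,\ldots,\cD]$, and a code with this profile is called MDS in \cite{BY}. Such codes exist for every $\cD$ if the field is large enough \cite{GRS}. The question is how large it has to be.

Barbero and Ytrehus \cite[Theorem 1]{BY} proved the necessary condition
\begin{equation}\label{eq:BY}
n-1\le (q-1)/(\cD-2).
\end{equation}
They showed that it is tight for $\cD\le4$ in characteristic two, and asked for better bounds and for algebraic constructions when $\cD\ge5$. The known sufficient conditions are exponential in $\cD$ \cite{HST,Lieb}. For $n=2$ the problem is to find superregular lower triangular Toeplitz matrices over small fields \cite{GRS,HST,AN}. The same matrices, without the Toeplitz condition, describe MDS tree codes, and Pudl\'ak \cite{Pudlak} conjectured that they exist over fields of polynomial size. For codes of fixed rate, Chen \cite{Chen} has stated a polynomial lower bound on $q$, which is discussed in Subsection~\ref{sub:earlier}.

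\subsection{Contributions}

The main result is Theorem~\ref{th:main} in Section~\ref{sec:bounds}. Together with a standard existence argument it gives, for $2\le n\le q$,
\begin{equation}\label{eq:summary}
0.4\,\mu<\Delta(q,n)\le 5500\,\mu^3\log_2\min\{n,2\mu\},\qquad \mu=\frac{\log q}{\log n}.
\end{equation}
For example, $\Delta(2^m,2)\le5500\,m^3$, whereas (\ref{eq:BY}) gives $2^m+1$. Pudl\'ak's conjecture is therefore false. The same method yields Theorem~\ref{th:rate}, which raises the exponent in Chen's fixed-rate bound from $L-1$ to $L+1-o(1)$. Proposition~\ref{pr:five} shows that (\ref{eq:BY}) already has the wrong order of magnitude for $\cD=5$, and Section~\ref{sec:codes} contains an algebraic construction for that distance.

We expect the lower bound in (\ref{eq:summary}) to have the correct order, but we do not prove this.

\section{Background}

\subsection{Notation}

Let $\F=GF(q)$. Consider a rate $k/n$ convolutional code with generator matrix $G(x)$, where $G(0)$ has rank $k$, and put $r=n-k$. The column distance $d_j$ is the least weight of the blocks $0,\ldots,j$ of a codeword whose block $0$ is nonzero. It satisfies $d_j\le r(j+1)+1$ \cite{GRS}. We say that the code is \emph{optimum up to time $L$} if equality holds for all $j\le L$. Maximum distance profile (MDP) codes are those that are optimum for as long as their degree permits.

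A systematic MDS code of rate $(n-1)/n$ and free distance $\cD=D+2$ has $r=1$ and is optimum up to time $D$. After scaling, its parity check matrix is $H(x)=(f_1,\ldots,f_n)$ with $f_n=1$ and $f_c(0)=1$ for all $c$. Then $d_j$ is the least number of terms in a linear relation modulo $x^{j+1}$ among the polynomials $x^tf_c$, $t\le j$, that involves a term with $t=0$. As in \cite{BY}, $\Delta(q,n)$ is the largest $\cD$ for which such a code exists.

For a matrix $P$, we write $P[I,J]$ for the submatrix with rows $I$ and columns $J$.

\subsection{MDS convolutional codes and superregular matrices}

\begin{definition}
Let $P$ be a block lower triangular matrix with blocks of size $r\times k$. The \emph{time} of a row or column is the index of its block. A position is \emph{admissible} if the time of its column is at most the time of its row. The matrix is \emph{superregular} if $P[I,J]$ has linearly independent columns whenever the columns in $J$ can be matched to distinct rows in $I$ through admissible positions.
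\end{definition}

The matrix need not be block Toeplitz. For $r=1$, the square submatrices that have such a matching are the proper submatrices of \cite{BY}. For $r=k=1$ we obtain the triangular totally nonsingular matrices of \cite{Pudlak}.

\begin{lemma}\label{le:sr}
If a rate $k/n$ code is optimum up to time $L$, then there is a superregular matrix over $\F$ with $(L+1)\times(L+1)$ blocks of size $(n-k)\times k$.
\end{lemma}

This is well known \cite{GRS,BY}. A short proof is given in Appendix~A.

\subsection{Earlier bounds on the field size}\label{sub:earlier}

Table~\ref{tab} compares the necessary conditions known to us with the new ones.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Parameters & Earlier condition & This paper\\
\hline
Rate $(n-1)/n$, $\cD=5$ & $q\ge3n-2$ \cite{BY} & $q^{3/2}\ge n(n-1)/2$\\
Rate $(n-1)/n$, any $\cD\ge3$ & $q>(\cD-2)(n-1)$ \cite{BY} & $q\ge n^{(\cD/\log_2\cD)^{1/3}/18}$\\
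$\gamma\times\gamma$ superregular matrix & $q\ge\gamma$ (Toeplitz case) \cite{BY} & $q>2^{\gamma^{1/3}/18}$\\
Fixed rate, fixed $L$ & $q=\Omega_L(n^{L-1})$, stated in \cite{Chen} & $q\ge n^{L+1-o(1)}$\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{Necessary conditions on the field size.}\label{tab}
\end{center}
\end{table}

The closest earlier work is that of Chen \cite{Chen}, who adapts a second moment argument of Gopi, Guruswami and Yekhanin \cite{GGY}. His fixed-rate bound is derived from the statement that $q=\Omega_r(n^{r/\lceil r/L\rceil-1})$ for fixed $r$ and $L$. This is void for $r=1$. If time instants are grouped, however, it would give an exponent close to $\sqrt{\cD}$ for fixed $\cD$ and $n\to\infty$, which is larger than ours. It would also give an unquantified superpolynomial bound for Toeplitz matrices.

We do not use these statements, because the proof in the arXiv version of \cite{Chen} appears to have a gap. It selects column sets $A_1,\ldots,A_L$, which define subspaces $S_1,\ldots,S_L$, and $S_j$ depends on all of $A_1,\ldots,A_j$. For \emph{fixed} $A_1,\ldots,A_{j-1}$, a random hyperplane is shown to contain $S_j$ for some $A_j$ with high probability. A union bound over $j$ is then taken. But the sets found in the earlier steps depend on the hyperplane, so the estimate for fixed sets does not apply to them. In \cite{GGY} this difficulty does not arise, since the corresponding subspaces are chosen independently of each other. Theorem~\ref{th:rate} proves and strengthens Chen's fixed-rate bound. We do not recover his bound for fixed $r$.

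\section{New codes}\label{sec:codes}

\subsection{Codes with arbitrary free distance}

We first record the lower bound in (\ref{eq:summary}). Bounds of this kind are known \cite{HST,Lieb}, and the proof is included only for comparison.

\begin{proposition}
If $q\ge(en)^{D+1}$, then $\Delta(q,n)\ge D+2$. Hence $\Delta(q,n)>0.4\log q/\log n$.
\end{proposition}

\begin{proof}
Suppose that the coefficients of degree less than $j$ have been chosen so that $d_{j-1}=j+1$. A word that violates $d_j=j+2$ consists of a word $v$ of weight $j+1$, with nonzero first block, followed by a zero block. The support of $v$ determines $v$ up to a scalar, since otherwise a combination of two such words would have smaller weight and a nonzero first block. For each $v$, the last parity check is a nonconstant affine equation in the coefficients of degree $j$. So the excluded choices form a fraction at most $\binom{nj}{j+1}/q<(en)^{j+1}/q\le1$. For the last claim, note that $\log(en)<2.5\log n$.
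\end{proof}

\subsection{Codes with free distance $\cD=5$}

\begin{proposition}\label{pr:constr}
$\Delta(2^m,2^{\lfloor m/2\rfloor-1})\ge5$ for $m\ge4$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a primitive element of $GF(2^m)$, and let $U_j$ be the $GF(2)$-span of $1,\alpha,\ldots,\alpha^{j-1}$. Put $\ell=\lfloor m/2\rfloor-1$, $b=\alpha^\ell$ and $c=\alpha^{2\ell+1}$. Then $b\notin U_\ell$ and $c\notin U_{2\ell+1}$. The entries of $H(x)$ are
\[
f_a=1+ax+(a^2+ba)x^2+(a^3+ba^2+ca)x^3,\qquad a\in U_\ell .
\]
Their first and second divided differences with respect to $a$ are
\begin{align*}
f[a,a']&=x+(a+a'+b)x^2+\bigl(a^2+aa'+a'^2+b(a+a')+c\bigr)x^3,\\
f[a,a',v]&=x^2+(a+a'+v+b)x^3,
\end{align*}
and the third is $x^3$.

Suppose that $j\le3$ is the least index with $d_j\le j+1$. Then there is a relation modulo $x^{j+1}$ among exactly $j+1$ polynomials $x^tf_a$, of which at least $i+2$ have $t\le i$, for each $i<j$. Counting the terms with $t=0,\ldots,j-1$ leaves the patterns
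\[
(2),\quad(3,0),\ (2,1),\quad(4,0,0),\ (3,0,1),\ (2,1,1),\ (2,2,0),\ (3,1,0).
\]
In the patterns $(2)$, $(3,0)$ and $(4,0,0)$, the divided differences have distinct lowest degrees and are independent. The pattern $(3,0,1)$ is excluded because $f[a,a',v]+x^2f_u\equiv(a+a'+v+u+b)x^3\not\equiv0\pmod{x^4}$.

The other patterns contain $f_a$, $f_{a'}$ and some $xf_u$. We have
\[
f[a,a']+xf_u\equiv w_0x^2+w_1x^3\pmod{x^4},\qquad w_0\in b+U_\ell,\quad w_1\in c+U_{2\ell}.
\]
Since $w_0\ne0$, the pattern $(2,1)$ is excluded. In the last three patterns the fourth term contributes $x^2f_v$, $xf[u,v]$ or $f[a,a',v]$. Each of these is congruent to $x^2+zx^3$ with $z\in U_{\ell+1}$. A relation would require $w_1=w_0z\in U_{2\ell+1}$, which is false.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

We begin with $\cD=5$. There a nonzero combination of early columns must avoid the spans of later columns, and the proof of the general bound uses the same principle.

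\subsection{A bound for $\cD=5$}

\begin{proposition}\label{pr:five}
If $\Delta(q,n)\ge5$, then $\binom n2\le q^{3/2}-q+q^{1/2}$.
\end{proposition}

\begin{proof}
Regard the nonzero polynomials modulo $x^3$ as points of a projective plane. Each pair $\{c,c'\}$ gives a point $(f_c-f_{c'})/x$ and a line through $f_c$ and $f_{c'}$. The $\ell=\binom n2$ lines are distinct because $d_2=4$. The $\ell$ points are distinct, and none of them lies on any of the lines, because $d_3=5$.

Let $X(p)$ be the number of these lines through the point $p$. Then $\sum X(p)=\ell(q+1)$ and $\sum X(p)^2=\ell(\ell+q)$. By the Cauchy--Schwarz inequality, the lines cover at least $\ell(q+1)^2/(\ell+q)$ points. Hence $\ell+\ell(q+1)^2/(\ell+q)\le q^2+q+1$, which is equivalent to $(\ell+q)^2\le q(q+1)^2$.
\end{proof}

\subsection{Three counting lemmas}

A \emph{tree of type} $(a_1,\ldots,a_\ell)$ is a nonempty subset of $\F^\ell$ in which, for each $j$, every prefix of length $j-1$ extends in exactly $a_j$ ways to a prefix of length $j$. In a uniformly chosen word of such a tree, the $j$th letter is uniform on $a_j$ values given the previous letters. The count in the next lemma is the one behind the lex game of \cite{FRR}. We write $\zeta(\theta)=\sum_{a\ge1}a^{-\theta}$.

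\begin{lemma}\label{le:tree}
Let $\theta>1$. Every nonempty $\cM\subseteq\F^\ell$ contains a tree whose type satisfies
\[
a_1a_2\cdots a_\ell\ge\bigl(|\cM|/\zeta(\theta)^\ell\bigr)^{1/\theta}.
\]
\end{lemma}

\begin{proof}
We first show by induction on $\ell$ that $\cM$ contains trees of at least $|\cM|$ different types. The case $\ell=0$ is trivial. For $z\in\F$ let $\cM_z=\{w:(z,w)\in\cM\}$. For a type $a'$ of length $\ell-1$, let $t(a')$ be the number of $z$ for which $\cM_z$ contains a tree of type $a'$. Then $\cM$ contains a tree of type $(a_1,a')$ for each $1\le a_1\le t(a')$. The number of types is therefore at least $\sum_{a'}t(a')$, and by induction this is at least $\sum_z|\cM_z|=|\cM|$.

Now let $\Pi$ be the largest product of a type that occurs. The number of types that occur is at most $\sum_a(\Pi/(a_1\cdots a_\ell))^\theta\le\Pi^\theta\zeta(\theta)^\ell$.
\end{proof}

We read an $s\times R$ matrix as a word, column by column, so that a type is an array $(a_{ij})$. The next lemma is a form of the leftover hash lemma for block sources \cite{ILL,CV}.

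\begin{lemma}\label{le:hash}
Let $\cM\subseteq\F^{s\times R}$ contain a tree of type $(a_{ij})$, and let $K>2$. Let $G$ be a set of row indices and $W$ a set of $T\ge1$ column indices such that $\prod_{i\in G}a_{ij}\ge K$ for all $j\in W$. Then there is a nonzero $y\in\F^s$, supported on $G$, such that
\[
\bigl|\{(yM)_W:M\in\cM\}\bigr|\ge q^T(1+q/K)^{-T}.
\]
\end{lemma}

\begin{proof}
Choose $M$ uniformly in the tree. Independently, choose $y$ uniformly among the vectors supported on $G$. Fix $j\in W$ and condition on the first $j-1$ columns of $M$. The part $Y$ of column $j$ in the rows $G$ then takes each value with probability at most $1/K$. If $Y'$ is an independent copy of $Y$, then $\Pr[y\cdot Y=y\cdot Y']\le1/K+1/q$.

The Shannon entropy of a random variable is at least minus the logarithm of its collision probability. Applying this for each $y$, and then Jensen's inequality, we get
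\[
\mathrm{H}\bigl((yM)_j\mid y,\text{ columns }1,\ldots,j-1\text{ of }M\bigr)\ge-\log(1/K+1/q).
\]
The conditioning determines the earlier entries of $yM$. So the chain rule gives $\mathrm{H}((yM)_W\mid y)\ge-T\log(1/K+1/q)$. For some $y$, the vector $(yM)_W$ therefore takes at least $(1/K+1/q)^{-T}$ values. This number exceeds $1$, so $y\ne0$.
\end{proof}

The third lemma is a second moment estimate of the kind used in \cite{GGY,Chen}.

\begin{lemma}\label{le:cover}
Let $1\le g<T$. Suppose that $T-g$ classes of $N'$ vectors each are given in $\F^T$, and that any $T$ or fewer of these vectors are independent. For a choice $B$ of one vector from each class, let $V_B$ be its span. Then the fraction of $\F^T$ that lies in no $V_B$ is at most $q^g(1/N'+1/q)^{T-g}$.
\end{lemma}

\begin{proof}
For uniform $\sigma\in\F^T$, let $X$ be the fraction of the choices $B$ with $\sigma\in V_B$. Then $\E X=q^{-g}$. If $B$ and $B'$ differ in $d$ classes, then $V_B+V_{B'}$ has dimension $T-g+\min\{g,d\}$. So $V_B\cap V_{B'}$ has codimension $g+\min\{g,d\}$. For independent uniform $B,B'$ we obtain
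\[
\E X^2=q^{-g}\,\E q^{-\min\{g,d\}}\le q^{-2g}+q^{-g}\,\E q^{-d}\le q^{-2g}+q^{-g}(1/N'+1/q)^{T-g}.
\]
Chebyshev's inequality gives $\Pr[X=0]\le\operatorname{Var}X/(\E X)^2$, which is the claim.
\end{proof}

\subsection{Frames}

We now describe the part of a superregular matrix to which the lemmas will be applied.

\begin{definition}
An \emph{$(s,R,N,E)$-frame} in a superregular matrix $P$ consists of disjoint sets of rows $I_1,\ldots,I_s,W_0$, each of size $R\ge2$, and the following columns, all distinct. \emph{Stage} $i$, for $1\le i\le s$, has a \emph{lead} column $e_i$ and, for each row $\rho\in I_i$, a class $C_\rho$ of $N$ columns. There is also a set $Z$ of $E$ \emph{terminal} columns. We require that
\begin{enumerate}
\item[(F1)] each row $\rho\in I_i$ is admissible for $e_i$ and for the columns in $C_\rho$;
\item[(F2)] each row of $W_0$ is admissible for every column of the frame;
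\item[(F3)] the rows in $I_i$ are zero in the columns of the stages after $i$, and in $Z$.
\end{enumerate}
\end{definition}

By (F2), any two rows of $W_0$ have nonzero entries with distinct ratios in the columns of $Z$. Hence
\begin{equation}\label{eq:E}
E<q.
\end{equation}

Put $I=I_1\cup\cdots\cup I_s$. A \emph{selection} $A$ consists of one column from each class $C_\rho$, so there are $N^{sR}$ selections. By (F1), $P[I,A]$ is nonsingular. For each $i$ there is thus a unique vector $v_i(A)$, supported on $A\cup\{e_i\}$ and equal to $1$ at $e_i$, such that $Pv_i(A)$ vanishes on $I$. Let $M_A$ be the $s\times R$ matrix whose $i$th row is the restriction of $Pv_i(A)$ to $W_0$. A similar elimination over successive blocks is used in \cite{Chen}.

The next lemma is where the triangular shape is essential. It shows that every stage contributes all of its choices, although $W_0$ has only as many rows as a single stage.

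\begin{lemma}\label{le:inj}
The $N^{sR}$ matrices $M_A$ are distinct.
\end{lemma}

\begin{proof}
By (F3), the rows in $I_1\cup\cdots\cup I_{i-1}$ involve only the stages before $i$. By (F1), these rows form a nonsingular matrix with the columns of $A$ in those stages. Hence $v_i(A)$ vanishes on the stages before $i$.

Moreover, $v_i(A)$ is nonzero at every column of $A$ in stage $i$. Indeed, suppose that it vanishes at $c\in A\cap C_\rho$, where $\rho\in I_i$. Then the columns $(A\setminus\{c\})\cup\{e_i\}$ are dependent on the rows $I$. This is impossible, since $e_i$ can be matched to $\rho$ and the other columns to their own rows.

Now let $A\ne A'$, let $i$ be the last stage in which they differ, and put $v=v_i(A)-v_i(A')$. Then $v$ is nonzero at any column of $A\setminus A'$ in stage $i$. Its support lies in $A$ together with at most $R$ further columns, namely those of $A'\setminus A$ in stage $i$. We can match $A$ to $I$ and the further columns to $W_0$. So $Pv$ cannot vanish on $I\cup W_0$. It vanishes on $I$, and therefore $M_A$ and $M_{A'}$ differ in row $i$.
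\end{proof}

\begin{proposition}\label{pr:key}
Suppose that a superregular matrix over $\F$ has an $(s,R,N,E)$-frame, and let $\theta>1$. Then there are integers $1\le a_{ij}\le q$, for $1\le i\le s$ and $1\le j\le R$, such that
\begin{equation}\label{eq:prod}
\prod_{i,j}a_{ij}\ge\bigl(N/\zeta(\theta)\bigr)^{sR/\theta}
\end{equation}
and the following holds. Let $G$ be a set of $g\ge1$ stages and let $K>2$. Let $T>g$ and $N'\ge1$ be integers with $N'(T-g)\le E$. If $\prod_{i\in G}a_{ij}\ge K$ for at least $T$ values of $j$, then
\begin{equation}\label{eq:key}
q^g\,(1+q/K)^T\,(2/N')^{T-g}\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:inj} and \ref{le:tree}, the set of matrices $M_A$ contains a tree whose type $(a_{ij})$ satisfies (\ref{eq:prod}). Let $W$ consist of $T$ values of $j$ as in the statement, regarded as rows of $W_0$. Lemma~\ref{le:hash} gives a nonzero $y$, supported on $G$, for which the set of vectors $(yM_A)_W$ has density at least $(1+q/K)^{-T}$ in $\F^T$.

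Choose $T-g$ disjoint classes of $N'$ terminal columns and restrict them to the rows $W$. By (F2), Lemma~\ref{le:cover} applies to these vectors. We claim that no $(yM_A)_W$ lies in any $V_B$.

Suppose otherwise. Then $(yM_A)_W=(P\beta)_W$ for some $\beta$ supported on $B$. Put
\[
v=\sum_{i\in G}y_iv_i(A)-\beta .
\]
This vector is nonzero, because its entry at $e_i$ is $y_i$. By (F3), $P\beta$ vanishes on $I$, so $Pv$ vanishes on $I\cup W$. The support of $v$ lies in $A$, together with $g$ lead columns and the $T-g$ columns of $B$. We can match $A$ to $I$ and the other $T$ columns to $W$. This contradicts superregularity and proves the claim.

Lemma~\ref{le:cover} now gives $(1+q/K)^{-T}\le q^g(1/N'+1/q)^{T-g}$. Finally, $N'\le E<q$ by (\ref{eq:E}).
\end{proof}

\subsection{The main bound}

To apply Proposition~\ref{pr:key} we need a set $G$ of stages whose product is large for many values of $j$, where ``many'' is proportional to $|G|$. The next lemma finds such a set.

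\begin{lemma}\label{le:dyadic}
Let $s=2^J$ and $\lambda>0$. Let $x_{ij}\in[0,1]$, for $1\le i\le s$ and $1\le j\le R$, satisfy $\sum x_{ij}>R+\lambda sJ$. Then there is a nonempty $G\subseteq\{1,\ldots,s\}$ such that $\sum_{i\in G}x_{ij}\ge1$ for at least $\lambda|G|$ values of $j$.
\end{lemma}

\begin{proof}
Consider the intervals obtained from $\{1,\ldots,s\}$ by repeated halving. For such an interval $G$, call $(G,j)$ \emph{heavy} if $|G|\ge2$ and $\sum_{i\in G}x_{ij}\ge1$. Let $h_j(G)$ be the number of heavy pairs $(G',j)$ with $G'\subseteq G$. Then
\[
\sum_{i\in G}x_{ij}\le1+h_j(G).
\]
This is clear if $(G,j)$ is not heavy. If it is heavy and $G$ has halves $G_1,G_2$, then by induction the sum is at most $2+h_j(G_1)+h_j(G_2)=1+h_j(G)$.

Summing over $j$ for the whole interval shows that there are more than $\lambda sJ$ heavy pairs. The sizes of the intervals with at least two elements add up to $sJ$. So some $G$ occurs in more than $\lambda|G|$ heavy pairs.
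\end{proof}

\begin{theorem}\label{th:main}
Let $2\le n\le q$ and $\mu=\log q/\log n$. Then
\[
\Delta(q,n)\le5500\,\mu^3\log_2\min\{n,2\mu\}.
\]
More generally, every superregular matrix over $GF(q)$ with blocks of size $1\times(n-1)$, Toeplitz or not, has fewer rows than the number on the right.
\end{theorem}

\begin{proof}
Define
\begin{gather*}
J=\lceil\log_2(4\mu)\rceil,\qquad s=2^J,\qquad N=4(n-1),\qquad N'=\max\{16,n,\lceil\mu\rceil\},\\
\nu=\frac{\log q}{\log N'},\qquad\lambda=\lceil3\nu\rceil+1,\qquad R=\lfloor4\mu\lambda J\rfloor+1,\qquad E=N'\lambda s .
\end{gather*}
Note that $J\ge2$ and $4\mu\le s<8\mu$. We show that no superregular matrix with blocks of size $1\times(n-1)$ has $8sR$ or more rows. Suppose that $P$ is such a matrix.

\emph{The frame.} Give each stage $4R+1$ consecutive time instants, with the stages in order. The lead column is taken at the first instant of the stage. The other instants form $R$ groups of four. Each group supplies its last row as a row $\rho\in I_i$, and its $N$ columns as $C_\rho$.

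Since $N'\le16\mu(n-1)$ and $R>8\mu\lambda$, we have $E\le2sR(n-1)$. So $Z$ can be taken from the next $2sR$ instants. The following $R$ rows form $W_0$. This uses $s(4R+1)+2sR+R\le8sR$ instants, and (F1)--(F3) hold. By (\ref{eq:E}), $q>16$.

\emph{The contradiction.} Apply Proposition~\ref{pr:key} with $\theta=2$, and put $x_{ij}=\log_qa_{ij}\in[0,1]$. Since $N\ge2n$ and $\zeta(2)<2$, (\ref{eq:prod}) gives
\[
\sum x_{ij}\ge\frac{sR}{2\mu}=\frac{sR}{4\mu}+\frac{sR}{4\mu}>R+\lambda sJ .
\]
By Lemma~\ref{le:dyadic}, there is a set $G$ of $g\ge1$ stages with $\prod_{i\in G}a_{ij}\ge q$ for at least $T=\lambda g$ values of $j$. We have $T>g$ and $N'(T-g)\le E$. Take $K=q$ in (\ref{eq:key}) and extract the $g$th root. This gives
\[
1\le q\,2^\lambda(2/N')^{\lambda-1}=2q\,(4/N')^{\lambda-1}.
\]
But $N'\ge16$, so $(4/N')^{\lambda-1}\le(N')^{-(\lambda-1)/2}\le(N')^{-3\nu/2}=q^{-3/2}$. Hence $1\le2q^{-1/2}$, which contradicts $q>16$.

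\emph{The size of $8sR$.} Put $\Lambda=\log_2\min\{n,2\mu\}\ge1$. We have $J\le3+\log_2\mu$, and therefore
\[
J\le4\mu,\qquad J\le3\log_2(2\mu),\qquad J\le2\log_2N' .
\]
Since $\nu=\mu\log_2n/\log_2N'\le\mu$, the last two estimates give $\nu J\le3\mu\log_2(2\mu)$ and $\nu J\le2\mu\log_2n$. Thus $\nu J\le3\mu\Lambda$, and $\lambda J\le3\nu J+2J\le17\mu\Lambda$. As $R\le5\mu\lambda J$, we conclude that
\[
8sR\le8\cdot8\mu\cdot5\mu\cdot17\mu\Lambda<5500\,\mu^3\Lambda .
\]
By Lemma~\ref{le:sr}, an MDS code of free distance $\cD$ gives a superregular matrix with $\cD-1$ rows. Hence $\cD\le8sR$.
\end{proof}

\begin{corollary}\label{co:field}
\begin{enumerate}
\item[(i)] A systematic MDS code of rate $(n-1)/n$ and free distance $\cD\ge3$ requires $q\ge n^{(\cD/\log_2\cD)^{1/3}/18}$.
\item[(ii)] A $\gamma\times\gamma$ triangular totally nonsingular matrix requires $q>2^{\gamma^{1/3}/18}$.
\item[(iii)] A convolutional code of any rate $0<k/n<1$ that is optimum up to time $L$ requires $q>2^{(L+1)^{1/3}/18}$.
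\end{enumerate}
\end{corollary}

\begin{proof}
Note that $5500<18^3$. In (i) we have $n\le q$ by (\ref{eq:BY}). If $2\mu>\cD$ the claim is clear, and otherwise Theorem~\ref{th:main} gives $\cD\le5500\mu^3\log_2\cD$. Part (ii) is the case $n=2$ of the theorem. For (iii), keep one row and one column of each time in the matrix of Lemma~\ref{le:sr}, and apply (ii).
\end{proof}

\begin{remark}
The constant has not been optimized, and the bound is of no use for small fields. For $n=2$ and $q=2^m$, Theorem~\ref{th:main} improves on (\ref{eq:BY}) when $m\ge27$. For $\cD=5$, Proposition~\ref{pr:five} does so when $m\ge9$.
\end{remark}

\subsection{Codes of fixed rate}

When the blocks are large, a whole stage fits into one time instant.

\begin{theorem}\label{th:rate}
For every $L\ge1$ and $\eta>0$ there is a $k_0$ with the following property. If a rate $k/n$ code over $GF(q)$ with $\min\{k,n-k\}\ge k_0$ is optimum up to time $L$, then $q>k^{L+1-\eta}$. In particular, MDP codes of fixed rate and fixed $L$ require $q\ge n^{L+1-o(1)}$.
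\end{theorem}

\begin{proof}
We may assume that $\eta<1$. Put $\delta=\eta/4$. Fix integers $T>L(L+2)/(2\delta)$ and $R\ge L(L+1)T/\delta$, and fix $\theta>1$ with $L/\theta>L-\delta$. These depend only on $L$ and $\eta$. Suppose that $q\le k^{L+1-4\delta}$, that $n-k\ge R$, and that $k$ is large.

Let $N=\lfloor(k-1)/R\rfloor\ge k/(2R)$. The matrix of Lemma~\ref{le:sr} has an $(L,R,N,RN)$-frame, with stage $i$ and $I_i$ at time $i-1$, and with $Z$ and $W_0$ at time $L$. For large $k$, (\ref{eq:prod}) gives $\prod a_{ij}\ge k^{(L-\delta)R}$.

Put $K=k^{L-2\delta}$, and let $h$ be the number of $j$ with $\prod_ia_{ij}\ge K$. Each of these products is at most $q^L\le k^{L(L+1)}$. Hence
\[
hL(L+1)+R(L-2\delta)\ge R(L-\delta),
\]
so that $h\ge T$. Now apply (\ref{eq:key}) with all $g=L$ stages and with $N'=N$. Since $q/K\le k^{1-2\delta}$, we get
\[
1\le k^{L(L+1)}\bigl(2k^{1-2\delta}\bigr)^T(4R/k)^{T-L}=O_{L,\eta}\bigl(k^{L(L+2)-2\delta T}\bigr).
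\]
The exponent is negative, so this fails for large $k$.
\end{proof}

\section{Conclusion and open problems}

We have shown that the largest free distance of a systematic MDS convolutional code of rate $(n-1)/n$ is polynomial in $\mu=\log q/\log n$. Unlike MDS block codes, these codes cannot have a distance that grows linearly with the field size, or even as a power of it.

The main open problem is whether $\Delta(q,n)=O(\mu)$. For $n=2$ this would mean that superregular matrices need fields of exponential size. The present method seems unable to go below $\mu^3$. If the code is defined over a small subfield, Lemma~\ref{le:hash} needs about $g=\mu$ stages to fill most of $\F^T$. Lemma~\ref{le:cover} then needs $T$ of order $\mu g$, and about $\mu T$ time instants are needed to produce $q^T$ selections.

For $\cD=5$, Propositions~\ref{pr:constr} and \ref{pr:five} place the smallest field size between the orders $n^{4/3}$ and $n^2$. The correct exponent is not known.

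\section*{Appendix A: Proof of Lemma~\ref{le:sr}}

\begin{proof}
Since $d_0=r+1$, any $k$ columns of $G(0)$ are independent. Write $G(x)=(G'(x)\mid G''(x))$ with $G'$ square. Then $G'$ is invertible over $\F[[x]]$. The code truncated at time $L$ therefore consists of the words $(u,Pu)$, where $P$ is the block lower triangular Toeplitz matrix formed by the transposed coefficients of $(G')^{-1}G''$.

Suppose that $J$ can be matched into $I$ through admissible positions, and that some nonzero $u$ supported on $J$ has $(Pu)_I=0$. Let $w$ be the weight of $u$, and let $a$ be the first time at which $u$ is nonzero. The support of $u$ is matched to $w$ rows of time at least $a$, and $Pu$ vanishes on these rows. So $(u,Pu)$ is zero before time $a$, is nonzero at time $a$, and has weight at most
\[
w+r(L-a+1)-w=r(L-a+1).
\]
After a shift by $a$ time instants, this contradicts $d_{L-a}=r(L-a+1)+1$.
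\end{proof}

\end{document}
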